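\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nf}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mf}[1]{\mathbf{#1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Equivariant entire solutions]{Equivariant entire solutions \\ for a phase separation system: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the competitive system
\[
\Delta V_i = V_i \sum_{j \neq i} V_j^2, \qquad V_i>0 \qquad \text{in $\R^N$},
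\]
Soave and Zilio constructed equivariant solutions whose exact order of growth is determined by an optimal partition of the sphere. We give a short and self-contained proof of their theorem. The Poincar\'e inequality yields a rough bound on the overlap of two components, and this bound suffices to segregate a solution by subtracting a constant from each component. The proof uses no uniform regularity theory for competing systems, no blow-down analysis, and no sharp Alt--Caffarelli--Friedman formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $N,k\ge 2$. The system
\begin{equation}\label{system}
\begin{cases}
\Delta V_i = V_i \sum_{j \neq i} V_j^2 \\
V_i > 0
\end{cases} \qquad i=1,\dots,k,
\end{equation}
posed in $\R^N$, describes the transition layers between strongly repelling condensates \cite{BLWZ,BTWW}. Entire solutions depending on more than two variables were first obtained by Soave and Zilio \cite{SZ}, as a consequence of a general existence theorem under symmetry constraints. The purpose of this note is to prove that theorem, in its full generality, by elementary means.

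We begin with the setting of \cite{SZ}. Let $\G$ be a nontrivial subgroup of the orthogonal group $\mathcal{O}(N)$, and let $h$ be a homomorphism from $\G$ to the permutation group $\mathfrak{S}_k$. Balls $B_r$ are centered at the origin. A map $\mf{u}=(u_1,\dots,u_k)$, defined on $\R^N$, on $B_r$ or on $\Sp$, is \emph{equivariant} if
\[
u_i = u_{(h(g))^{-1}(i)} \circ g \qquad \text{for all $g \in \G$ and all $i$}.
\]
It is \emph{segregated} if $u_i \ge 0$ and $u_iu_j\equiv 0$ for all $i \neq j$.

\begin{definition}
The triplet $(k,\G,h)$ is \emph{admissible} if there are a segregated equivariant map $\mf{u} \in H^1(\R^N,\R^k)$, with no component identically zero, and elements $g_i \in \G$ such that $u_i=u_1\circ g_i$ for all $i$.
\end{definition}

\begin{remark}\label{rem: symmetry}
The components of such a map $\mf{u}$ are distinct, so $(h(g_i))^{-1}(i)=1$. Therefore \emph{every} equivariant map $\mf{v}$ satisfies $v_i=v_1\circ g_i$. Note also that equivariance is preserved when one scalar function is applied to all the components.
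\end{remark}

From now on an admissible triplet is fixed. Let $\Lambda$ be the set of nonzero segregated equivariant maps in $H^1(\Sp,\R^k)$. These are the restrictions to the sphere used in \cite{SZ}, since any $\varphi \in \Lambda$ extends to $\R^N$ as $\chi(|x|)\varphi(x/|x|)$, with $\chi$ a cutoff function near $1$. By Fubini's theorem $\Lambda$ contains $\mf{u}(r\,\cdot)$ for some $r>0$, so it is not empty. Set
\begin{equation}\label{def ell}
\ell := \inf_{\varphi \in \Lambda} \frac1k \sum_{i=1}^k \left( \sqrt{\left(\frac{N-2}{2}\right)^2 + \frac{\int_{\Sp}|\nabla_\theta \varphi_i|^2}{\int_{\Sp}\varphi_i^2}} - \frac{N-2}{2}\right) \in [0,+\infty),
\end{equation}
where $\nabla_\theta$ is the gradient on the sphere. The main theorem of \cite{SZ} is the following.

\begin{theorem}[Soave--Zilio]\label{thm: existence}
System \eqref{system} has an equivariant solution $\mf{V}$ in $\R^N$ such that
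\begin{equation}\label{growth}
\lim_{r \to +\infty} \frac{1}{r^{N-1+2\ell}} \int_{\pa B_r} \sum_{i=1}^k V_i^2
\end{equation}
exists and belongs to $(0,+\infty)$.
\end{theorem}

The same argument shows that this growth is the slowest one compatible with the symmetry. In particular it recovers \cite[Theorem 1.4]{SZ}.\footnote{Statements of \cite{SZ} are numbered as in its arXiv version.}

\begin{theorem}\label{thm: minimal}
For every equivariant solution of \eqref{system} in $\R^N$, the limit \eqref{growth} exists in $(0,+\infty]$.
\end{theorem}

Both theorems follow from an estimate for Almgren's frequency. Write $F(\mf{V}):=\sum_{i<j}V_i^2V_j^2$ and
\begin{gather*}
H(\mf{V},r):=\frac{1}{r^{N-1}}\int_{\pa B_r}|\mf{V}|^2, \qquad
E(\mf{V},r):=\frac{1}{r^{N-2}}\int_{B_r}\left(|\nabla \mf{V}|^2+F(\mf{V})\right), \\
\Nf(\mf{V},r):=\frac{E(\mf{V},r)}{H(\mf{V},r)}.
\end{gather*}

\begin{proposition}\label{prop: frequency}
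There is $\sigma\in(0,1)$, depending only on $N$, with the following property. If $\mf{V}$ is an equivariant solution of \eqref{system} in $\R^N$ and $\Nf(\mf{V},r)\le \ell$ for all $r>0$, then there are $C,L \in (0,+\infty)$ such that
\[
\Nf(\mf{V},r) \ge \ell - Cr^{-\sigma} \quad\text{and}\quad \left|\log\frac{H(\mf{V},r)}{L\,r^{2\ell}}\right| \le Cr^{-\sigma} \qquad \text{for all $r \ge 1$}.
\]
\end{proposition}

Let us compare this with earlier work. The one-dimensional solution was studied in \cite{BLWZ}. Berestycki, Terracini, Wang and Wei \cite{BTWW} then found planar solutions with dihedral symmetry and exact polynomial growth. Soave and Zilio \cite{SZ} treated all dimensions and all admissible triplets, and their construction was adapted to a nonlocal system in \cite{TV}. We know of no other proof of Theorem \ref{thm: existence}.

The hard point in the theorem is that the limit \eqref{growth} is not zero. In \cite{SZ} this is deduced from a sharp equivariant version of the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. As in \cite[Theorem 5.6]{BTWW} and \cite[Lemma 4.2]{Wa}, the formula depends on the speed at which a penalized eigenvalue problem on the sphere converges to a partition problem. To estimate that speed, Soave and Zilio compare the penalized minimizer with the segregated map $(u_i-\sum_{j\ne i}u_j)^+$. Controlling the energy of this competitor takes spherical versions of the uniform Lipschitz bounds of \cite{SZlip} and of the optimal overlap estimate of \cite{SZasym}. The blow-down theorem of \cite{ST} is used as well, to identify the limit of the frequency.

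We keep the idea of a segregated competitor, but we build it from the entire solution itself, and we take it to be
\[
w_i=(V_i-\eps)^+, \qquad \text{with $\eps$ a constant}.
\]
This operation cannot increase the Dirichlet energy, so no gradient estimate is needed. The map $\mf{w}$ is segregated in $B_r$ as soon as at most one component exceeds $\eps$ at each point, and its $L^2$ norm is close to that of $\mf{V}$ if $\eps$ is small compared with $H(\mf{V},r)^{1/2}$. A gain of \emph{any} power of $r$ is enough, because $r^{-1-\sigma}$ is integrable at infinity for every $\sigma>0$. Such a gain follows in a few lines from the Poincar\'e inequality.

The rest of the proof follows known lines. Section \ref{sec: prel} comes from \cite{BTWW}, and the approximation scheme of Section \ref{sec: construction} is that of \cite{SZ}, with its appeal to singular limits removed. We include all the proofs, and assume only textbook facts on Sobolev spaces and linear elliptic equations.

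\medskip

\textbf{Structure of the paper:} Section \ref{sec: prel} contains Almgren's monotonicity formula. Proposition \ref{prop: frequency} is proved in Section \ref{sec: frequency}, and Theorems \ref{thm: existence} and \ref{thm: minimal} in Section \ref{sec: construction}.

\section{Preliminaries}\label{sec: prel}

By Remark \ref{rem: symmetry}, the $k$ Rayleigh quotients in \eqref{def ell} coincide. Hence \eqref{def ell} is equivalent to
\begin{equation}\label{rayleigh}
\inf_{\varphi\in\Lambda}\frac{\int_{\Sp}|\nabla_\theta\varphi|^2}{\int_{\Sp}|\varphi|^2} = \ell(\ell+N-2).
\end{equation}
We shall not need this infimum to be attained.

The next lemma is essentially \cite[Propositions 5.2 and 5.3]{BTWW}. We omit the first argument of $H$, $E$ and $\Nf$ when it is clear from the context.

\begin{lemma}\label{lem: almgren}
Let $\mf{V}$ solve \eqref{system} in $B_R$, with $0<R\le+\infty$. Then $H$ and $\Nf$ are non-decreasing on $(0,R)$, and
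\begin{equation}\label{log H}
\frac{2\Nf(r)}{r} \le (\log H)'(r) \le \frac{2\Nf(r)}{r}+\Nf'(r).
\end{equation}
If moreover $\Nf\le d$ on $(0,R)$, then
\begin{align}
H(s) &\le e^d (s/r)^{2d} H(r) && \text{for $0<r\le s<R$}, \label{doubling}\\
\sup_{B_{2r}}|\mf{V}|^2 &\le C(N,d)\,H(r) && \text{for $0<3r<R$}. \label{sup}
\end{align}
\end{lemma}

\begin{proof}
Put $P:=r^{2-N}\int_{B_r}F(\mf{V})$ and $S:=r^{3-N}\int_{\pa B_r}|\pa_\nu\mf{V}|^2$. The system reads $\Delta\mf{V}=\frac12(\nabla F)(\mf{V})$, and it implies
\begin{gather*}
\operatorname{div}\Big(\sum_i V_i\nabla V_i\Big)=|\nabla \mf{V}|^2+2F, \\
\operatorname{div}\Big((|\nabla\mf{V}|^2+F)\,x-2\sum_i (x\cdot\nabla V_i)\nabla V_i\Big)=(N-2)|\nabla\mf{V}|^2+NF.
\end{gather*}
Integrating these identities over $B_r$ gives
\[
\frac r2 H' = r^{2-N}\int_{\pa B_r}\mf{V}\cdot\pa_\nu\mf{V}=E+P, \qquad \frac r2E'=S+P.
\]
The first formula and the Cauchy--Schwarz inequality yield $(E+P)^2\le HS$. Therefore
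\[
\frac r2\Nf'=\frac{S+P}{H}-\frac{E(E+P)}{H^2}\ge\frac PH\ge0, \qquad \frac r2(\log H)'=\Nf+\frac PH.
\]
This proves the monotonicity and \eqref{log H}. Integrating the upper bound in \eqref{log H} gives \eqref{doubling}. Finally, $|\mf{V}|^2$ is subharmonic, so in $B_{2r}$ it is at most $|B_r|^{-1}\int_{B_{3r}}|\mf{V}|^2\le C(N)H(3r)$. Thus \eqref{sup} follows from \eqref{doubling}.
\end{proof}

\section{A lower bound for the frequency of equivariant solutions}\label{sec: frequency}

The proof of Proposition \ref{prop: frequency} uses two lemmas. The first says that two competing components cannot both be large at the same point. It is a weak substitute for \cite[Theorem 1.1]{SZasym}, which corresponds to the exponent $\sigma=1/2$. The idea of following the growth of a product goes back to \cite{ACF}, and was brought to competing systems in \cite{CTV,NTTV}. Here we apply it to spherical means, and any positive exponent will do.

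\begin{lemma}\label{lem: overlap}
There is $\sigma\in(0,1)$, depending only on $N$, such that the following holds. If $u,v\in C^2(\overline{B_R})$ satisfy
\[
0<u,v\le M, \qquad \Delta u\ge uv^2, \qquad \Delta v\ge0,
\]
then $\min\{u(0),v(0)\}\le M(MR)^{-\sigma}$.
\end{lemma}

\begin{proof}
Let $\omega:=|\Sp|$, and let $\alpha$ be the infimum of
\[
Q(f,g):=\frac2\omega\int_{B_1}\left(|\nabla f|^2+|\nabla g|^2+f^2g^2\right)
\]
over all $f,g\in H^1(B_1)$ with $\int_{\Sp}f^2=\int_{\Sp}g^2=\omega$. Then $\alpha>0$. Indeed, if $Q(f_n,g_n)\to0$, the Poincar\'e and trace inequalities force $|f_n|\to1$ and $|g_n|\to1$ in $L^2(B_1)$, which is incompatible with $f_ng_n\to0$ in $L^2(B_1)$.

Let $a(r)$ and $b(r)$ be the mean values of $u^2$ and $v^2$ on $\pa B_r$, and let $t:=\min\{u(0),v(0)\}$. By subharmonicity, $t^2\le a,b\le M^2$. Given $r \in (0,R)$, put $f(y):=u(ry)/\sqrt{a(r)}$ and $g(y):=v(ry)/\sqrt{b(r)}$. Integrating $\Delta(u^2)$ and $\Delta(v^2)$ over $B_r$, we find
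\[
\frac{ra'(r)}{a(r)}\ge\frac2\omega\int_{B_1}\left(|\nabla f|^2+r^2b(r)f^2g^2\right), \qquad
\frac{rb'(r)}{b(r)}\ge\frac2\omega\int_{B_1}|\nabla g|^2.
\]
If $r\ge1/t$, then $r^2b(r)\ge1$, and so $r(\log ab)'\ge Q(f,g)\ge\alpha$. When $Rt>1$, integration from $1/t$ to $R$ gives
\[
(Rt)^\alpha\, t^4\le M^4.
\]
When $Rt\le1$ this inequality is obvious. It is the assertion, with $\sigma=\alpha/(4+\alpha)$.
\end{proof}

The second lemma says that a segregated equivariant map has frequency at least $\ell$. This is the classical passage from spherical eigenvalues to growth exponents, as in \cite{FH,ACF}.

\begin{lemma}\label{lem: trace}
If $\mf{w}$ is Lipschitz continuous, equivariant and segregated in $\overline{B_r}$, then
\[
\frac{1}{r^{N-2}}\int_{B_r}|\nabla\mf{w}|^2\ge\ell\,H(\mf{w},r).
\]
\end{lemma}

\begin{proof}
Use polar coordinates $x=s\theta$. For every $s \in (0,r)$, the map $\mf{w}(s\,\cdot)$ lies in $\Lambda\cup\{\mf{0}\}$. Hence, for almost every $s$,
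\begin{align*}
\frac{d}{ds}\left(\ell s^{N-2}H(\mf{w},s)\right)
&=\int_{\pa B_s}\left(\frac{2\ell}{s}\,\mf{w}\cdot\pa_s\mf{w}+\frac{\ell(N-2)}{s^2}|\mf{w}|^2\right)\\
&\le\int_{\pa B_s}\left(|\pa_s\mf{w}|^2+\frac{\ell(\ell+N-2)}{s^2}|\mf{w}|^2\right)
\le\int_{\pa B_s}|\nabla\mf{w}|^2,
\end{align*}
where the last step is \eqref{rayleigh}. Now integrate over $(0,r)$. There is no contribution from $s=0$: the values $w_i(0)$ are equal by Remark \ref{rem: symmetry}, so they vanish by segregation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: frequency}]
Below, $C$ denotes constants independent of $r$. Fix $r\ge1$ and let $M:=\sup_{B_{2r}}|\mf{V}|$. By \eqref{sup},
\[
|\mf{V}(0)|^2\le M^2\le CH(\mf{V},r).
\]
Apply Lemma \ref{lem: overlap} to $V_i$ and $V_j$ in the ball of radius $r$ centered at any point of $\overline{B_r}$. We obtain
\[
\min\{V_i,V_j\}\le\eps:=M\big(|\mf{V}(0)|\,r\big)^{-\sigma} \qquad\text{in $\overline{B_r}$, for all $i\ne j$}.
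\]
Consequently the Lipschitz equivariant map $\mf{w}$ with components $w_i:=(V_i-\eps)^+$ is segregated in $\overline{B_r}$. There it satisfies $|\nabla\mf{w}|\le|\nabla\mf{V}|$ almost everywhere, and
\[
w_i^2\ge V_i^2-2\eps M\ge V_i^2-Cr^{-\sigma}H(\mf{V},r).
\]
By Lemma \ref{lem: trace},
\[
E(\mf{V},r)\ge\frac1{r^{N-2}}\int_{B_r}|\nabla\mf{w}|^2\ge\ell\,H(\mf{w},r)\ge(\ell-Cr^{-\sigma})\,H(\mf{V},r).
\]
This is the first estimate. Inserting $\ell-Cr^{-\sigma}\le\Nf(r)\le\ell$ in \eqref{log H}, we get
\[
-Cr^{-1-\sigma}\le\frac{d}{dr}\log\frac{H(r)}{r^{2\ell}}\le\Nf'(r) \qquad\text{for $r\ge1$}.
\]
Since $\int_r^\infty\Nf'\le\ell-\Nf(r)\le Cr^{-\sigma}$, it follows that
\[
\int_r^\infty\left|\frac{d}{ds}\log\frac{H(s)}{s^{2\ell}}\right|ds\le Cr^{-\sigma}.
\]
Thus $\log(H(r)/r^{2\ell})$ has a finite limit $\log L$, and the second estimate holds.
\end{proof}

\section{Construction of equivariant solutions}\label{sec: construction}

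It remains to find an entire equivariant solution with frequency at most $\ell$. Following \cite[Section 4]{SZ}, we solve a Dirichlet problem in the unit ball with large boundary data, and then rescale.

\begin{lemma}\label{lem: ball}
For all $d>\ell$ and $m>0$, system \eqref{system} has an equivariant solution $\mf{U}$ in $B_1$ such that $\Nf(\mf{U},r)\le d$ for $0<r<1$, and $H(\mf{U},r)\to m^2$ as $r\to1$.
\end{lemma}

\begin{proof}
By \eqref{rayleigh}, some $\varphi\in\Lambda$ has Rayleigh quotient less than $d(d+N-2)$. Replacing $\varphi_i$ by $\min\{\varphi_i,T\}$ with $T$ large, and multiplying by a constant, we may assume that $\varphi$ is bounded and that $\int_{\Sp}|\varphi|^2=m^2$. The extension $\phi(x):=|x|^d\varphi(x/|x|)$ is equivariant and segregated, so
\[
E(\phi,1)=\frac{1}{2d+N-2}\int_{\Sp}\left(d^2|\varphi|^2+|\nabla_\theta\varphi|^2\right)\le dm^2.
\]
By the direct method, $E(\cdot,1)$ has a minimizer $\mf{U}$ among the equivariant maps in $\phi+H^1_0(B_1,\R^k)$. Replacing $U_i$ by $\min\{|U_i|,\|\varphi\|_\infty\}$ keeps the boundary values and does not increase the energy. We may therefore assume that $\mf{U}$ is nonnegative and bounded.

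We check that $\mf{U}$ solves the system, which is an instance of symmetric criticality \cite{Pa}. Let $\mf{Z}\in\phi+H^1_0(B_1,\R^k)$ solve the linear problem $\Delta\mf{Z}=\frac12(\nabla F)(\mf{U})$. The data are bounded and equivariant. Hence $\mf{Z}$ is bounded by the maximum principle, and equivariant by uniqueness. So $\psi:=\mf{U}-\mf{Z}$ is an allowed variation, and
\[
0=\int_{B_1}\left(\nabla\mf{U}\cdot\nabla\psi+\tfrac12(\nabla F)(\mf{U})\cdot\psi\right)=\int_{B_1}(\nabla\mf{U}-\nabla\mf{Z})\cdot\nabla\psi=\int_{B_1}|\nabla\psi|^2.
\]
Thus $\mf{U}=\mf{Z}$, and $\mf{U}$ is smooth in $B_1$ by elliptic regularity. Each $U_i$ has nonzero trace, so it is positive by the strong maximum principle.

As $r\to1$, we have $H(\mf{U},r)\to m^2$ by continuity of traces, and $E(\mf{U},r)\to E(\mf{U},1)\le dm^2$. Since $\Nf(\mf{U},\cdot)$ is non-decreasing, it is bounded by $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: existence}]
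For each integer $m\ge2$, let $\mf{U}_m$ be given by Lemma \ref{lem: ball} with $d=d_m:=\ell+1/m$. The continuous function $r^2H(\mf{U}_m,r)$ tends to $0$ as $r\to0$, and to $m^2$ as $r\to1$. Choose $\rho_m\in(0,1)$ at which it equals $1$. Taking $r=\rho_m$ and $s\to1$ in \eqref{doubling}, we obtain
\[
m^2\le e^{d_m}\rho_m^{-2d_m-2},
\]
so that $\rho_m\to0$. The maps $\mf{V}_m(x):=\rho_m\mf{U}_m(\rho_mx)$ are equivariant solutions of \eqref{system} in $B_{1/\rho_m}$, and they satisfy
\[
H(\mf{V}_m,1)=1, \qquad \Nf(\mf{V}_m,r)=\Nf(\mf{U}_m,\rho_mr)\le d_m \quad\text{for $0<r<1/\rho_m$}.
\]
By \eqref{doubling} and \eqref{sup}, both used with $d=\ell+1$, they are locally uniformly bounded. By interior elliptic estimates, a subsequence converges in $C^2_{\loc}(\R^N)$ to a nonnegative equivariant map $\mf{V}$, which solves the equations in \eqref{system} and has $H(\mf{V},1)=1$.

Some component of $\mf{V}$ is nonzero. By Remark \ref{rem: symmetry} all of them are, and they are then positive by the strong maximum principle. Passing to the limit in the frequency bound gives $\Nf(\mf{V},r)\le\ell$ for all $r>0$. By Proposition \ref{prop: frequency}, $H(\mf{V},r)/r^{2\ell}$ converges to some $L\in(0,+\infty)$, and this is the limit \eqref{growth}.
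\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: minimal}]
If $\Nf(r)\le\ell$ for all $r>0$, Proposition \ref{prop: frequency} applies. Otherwise $\Nf(r_0)>\ell$ for some $r_0$. Then Lemma \ref{lem: almgren} gives $H(r)\ge H(r_0)(r/r_0)^{2\Nf(r_0)}$ for $r\ge r_0$, and the limit \eqref{growth} is $+\infty$.
\end{proof}

\end{document}
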